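\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\SSp}{SS}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Osupp}{\mathcal{O}\text{-}\operatorname{supp}}
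\newcommand{\Gtemp}{\widehat{G}_{\mathrm{temp}}}

\begin{document}

\title[Wave Front Sets and Approximate Eigenvectors]{Wave Front Sets of Lie Group Representations and Approximate Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46, 22E45, 43A85}
\keywords{Wave Front Set, Singular Spectrum, Induced Representation, Tempered Representation, Coadjoint Orbit}

\begin{abstract}
Harris, He, and \'Olafsson bounded the wave front set and singular spectrum of an induced representation from below, and they computed both sets for every representation of a real, reductive algebraic group that is weakly contained in the regular representation. We give simpler proofs of these two theorems in full generality. We first show that, for any unitary representation of any Lie group, the two sets coincide and are detected by approximate eigenvectors. The reductive case then follows by estimating one irreducible representation at a time.
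\end{abstract}

\maketitle

\section{Introduction}

The directions in which a distribution fails to be smooth form its \emph{wave front set}, and those in which it fails to be analytic form its \emph{singular spectrum}. Let $G$ be a Lie group with Lie algebra $\g$, and let $(\pi,V)$ be a nonzero unitary representation of $G$. The singularities of the matrix coefficients at the identity give two closed cones in $i\g^*$,
$$\WF(\pi)=\overline{\bigcup_{u,v\in V}\WF_e(\pi(g)u,v)},\qquad \SSp(\pi)=\overline{\bigcup_{u,v\in V}\SSp_e(\pi(g)u,v)}.$$
The first goes back to Howe \cite{How} and the second to Kashiwara and Vergne \cite{KV}. This paper gives new proofs of the two main theorems of Harris, He, and \'Olafsson \cite[Theorems 1.1 and 1.2]{HHO}.

For a closed subgroup $H\subset G$ with Lie algebra $\h$, write $q\colon i\g^*\to i\h^*$ for restriction. For $S\subset i\h^*$, put $\Ind_H^GS=\overline{\Ad^*(G)\cdot q^{-1}(S)}$.

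\begin{theorem}[Harris--He--\'Olafsson]\label{induced}
For every closed subgroup $H$ of a Lie group $G$ and every unitary representation $\tau$ of $H$,
$$\WF(\Ind_H^G\tau)\supset\Ind_H^G\WF(\tau),\qquad \SSp(\Ind_H^G\tau)\supset\Ind_H^G\SSp(\tau).$$
\end{theorem}

Howe had conjectured the case of trivial $\tau$ \cite[p.~128]{How}, and compact groups were treated in \cite{KV}. Harris and Weich later proved equality for wave front sets in many cases \cite{HW}.

Now let $G$ be a real, reductive algebraic group with tempered dual $\Gtemp$. The character formula of Duflo and Rossmann \cite{Du}, \cite{R1}, \cite{R2} attaches a finite union $\cO_\sigma$ of coadjoint orbits to each $\sigma\in\Gtemp$. Weak containment of $\pi$ in the regular representation means that $\supp\pi\subset\Gtemp$. In that case we put $\Osupp\pi=\bigcup_{\sigma\in\supp\pi}\cO_\sigma$. The \emph{asymptotic cone} $\AC(S)$ of $S\subset i\g^*$ consists of $0$ and of all $\xi$ such that every open cone containing $\xi$ meets $S$ in an unbounded set.

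\begin{theorem}[Harris--He--\'Olafsson]\label{regular}
For every unitary representation $\pi$ of a real, reductive algebraic group $G$ with $\supp\pi\subset\Gtemp$,
$$\SSp(\pi)=\WF(\pi)=\AC(\Osupp\pi).$$
\end{theorem}

The compact case is due to Kashiwara--Vergne and Howe, and the formula for $\WF(\pi)$ with $\pi$ irreducible follows from work of Rossmann \cite{R5}. Results beyond the tempered case appear in \cite{Ha2} and \cite{HO}. Budde and Weich proved the formula for $\WF(\pi)$ for simply connected nilpotent groups \cite{BW}.

Our proofs begin with a fact about all Lie groups. Call $\xi\in i\g^*$ an \emph{asymptotic weight} of $\pi$ if there are numbers $t_k\to\infty$ and unit vectors $v_k\in V$ such that
\begin{equation}\label{eq:aw}
\bigl\|\pi(\exp(X/t_k))v_k-e^{\xi(X)}v_k\bigr\|\longrightarrow0
\end{equation}
uniformly for $X$ in bounded subsets of $\g$. Let $\AW(\pi)$ be the set of these $\xi$.

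\begin{theorem}\label{general}
For every unitary representation $\pi$ of a Lie group,
$$\SSp(\pi)=\WF(\pi)=\AW(\pi).$$
\end{theorem}

We have not found the equality $\SSp(\pi)=\WF(\pi)$ in this generality in the literature. Its proof is the only place where analyticity enters, and the tool there is Cauchy's inequality. Theorem \ref{induced} follows by writing down the vectors $v_k$.

The proof of Theorem \ref{regular} in \cite{HHO} sorts $\Gtemp$ by Langlands parameters and integrates characters against a reweighted spectral measure. It controls these integrals with Harish-Chandra's invariant integral, Folland's wave packet criterion, and boundary values of holomorphic functions depending on parameters. We need none of these steps. By Theorem \ref{general}, only $\WF(\pi)$ has to be computed. This set is determined by operator norms, and $\|\pi(f)\|=\sup_{\sigma\in\supp\pi}\|\sigma(f)\|$. Each inclusion therefore reduces to a uniform estimate for a single $\sigma$. No result of \cite{HHO} is used, and the three classical facts about tempered representations that we quote in Section \ref{sec:temp} also underlie that paper.

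Several ideas are borrowed. The operator norm criterion and the use of Hilbert--Schmidt norms are Howe's \cite{How}. As in Section 6 of \cite{HHO}, we use the Casimir operator of a maximal compact subgroup, the positivity of orbital measures, and a polynomial lower bound for their local mass. The volume estimate behind that lower bound is asserted there in one sentence. It fails for arbitrary regular orbits, so we prove it in full for the orbits $\cO_\sigma$. Budde and Weich replaced integrated characters by uniform estimates on irreducibles in the nilpotent case. The vectors in (\ref{eq:aw}) are a coarse form of the microlocalized vectors of Nelson and Venkatesh \cite{NV}. Iteration on nested domains is a standard device in analytic regularity theory; see \cite{Sj}.

\section{Definitions and Howe's Criterion}
\label{sec:def}

Let $G$ be a Lie group of dimension $n$. Fix an inner product on $\g$ and a small ball $U_0$ about $0$ on which $\exp$ is an analytic chart. For $f\in C_c^\infty(U_0)$, put
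$$\pi(f)=\int_\g f(X)\pi(\exp X)\,dX.$$
A function of $\zeta\in i\g^*$ \emph{decays rapidly} in a cone if it is $O(|\zeta|^{-N})$ there for every $N$.

\begin{definition}\label{def}
Let $c$ be a continuous function on $G$, and let $0\neq\xi\in i\g^*$.
\begin{enumerate}[(a)]
\item $\xi\notin\WF_e(c)$ if, for some $\varphi\in C_c^\infty(U_0)$ with $\varphi(0)\ne0$, the integral $\int\varphi(X)c(\exp X)e^{-\zeta(X)}dX$ decays rapidly in an open cone containing $\xi$.
\item $\xi\notin\SSp_e(c)$ if, for some $\chi\in C_c^\infty(U_0)$ equal to $1$ near $0$ and some $\delta>0$,
$$\int\chi(X)c(\exp X)e^{-t\eta(X)-t|X-Y|^2}dX=O(e^{-\delta t})\qquad(t\to\infty)$$
uniformly for $(Y,\eta)$ in a neighborhood of $(0,\xi)$.
\end{enumerate}
By convention, $0$ belongs to both sets.
\end{definition}

Part (b) is the Bros--Iagolnitzer definition \cite{Sj}. Definition 2.2 of \cite{HHO} asks for the estimate only at $Y=0$, so our argument covers that form as well. One always has $\WF_e(c)\subset\SSp_e(c)$ \cite[Section 8.4]{Hor}.

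The next lemma is essentially part of \cite[Theorem 1.4]{How}. We include the proof.

\begin{lemma}[Howe]\label{howe}
A nonzero $\xi$ lies outside $\WF(\pi)$ if and only if there are an open set $0\in U\subset U_0$ and an open cone $\cC\ni\xi$ such that $\|\pi(\varphi e^{-\zeta})\|$ decays rapidly in $\cC$ for every $\varphi\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $\xi\notin\WF(\pi)$. Translates of matrix coefficients are matrix coefficients, so in the left trivialization of $iT^*G$ all of their wave front sets lie in the closed set $G\times\WF(\pi)$. In exponential coordinates, they therefore all miss $U\times(\overline{\cC}\setminus\{0\})$ for suitable $U$ and $\cC$. By \cite[Proposition 8.1.3]{Hor}, $(\pi(\varphi e^{-\zeta})u,v)$ decays rapidly in $\cC$ for all $u,v$. Apply the uniform boundedness principle to the operators $|\zeta|^N\pi(\varphi e^{-\zeta})$, $\zeta\in\cC$.
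\end{proof}

Finally, let $X_1,\dots,X_n$ be an orthonormal basis of $\g$, and let $R_j$ be the right invariant vector field of $X_j$ in exponential coordinates. It has analytic coefficients and equals $\partial_j$ at $0$. The range of $\pi(f)$ consists of smooth vectors, and integration by parts gives
\begin{equation}\label{eq:D}
d\pi(X_j)\pi(f)=\pi(D_jf),\qquad D_j=-R_j-\operatorname{div}R_j.
\end{equation}

\section{Wave Front Sets and Approximate Eigenvectors}
\label{sec:approx}

Since $\WF(\pi)\subset\SSp(\pi)$, the two propositions of this section prove Theorem \ref{general}.

\begin{proposition}
$\AW(\pi)\subset\WF(\pi)$.
\end{proposition}

\begin{proof}
Suppose that $\xi$ satisfies (\ref{eq:aw}) and that $\xi\notin\WF(\pi)$. Take $U$ and $\cC$ from Lemma \ref{howe}. Choose $\varphi\in C_c^\infty(U)$ with $\varphi(0)=1$ and $b\in C_c^\infty(\cC\setminus\{0\})$ with $b(\xi)\ne0$. The Schwartz function $f(X)=\int b(\eta)e^{-\eta(X)}d\eta$ satisfies
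$$t^n\int b(\eta)\pi(\varphi e^{-t\eta})\,d\eta=\int f(X)\varphi(X/t)\pi(\exp(X/t))\,dX.$$
Call this operator $A_t$. The left side shows that $\|A_t\|\to0$. The right side and dominated convergence show that $(A_{t_k}v_k,v_k)\to\int f(X)e^{\xi(X)}dX$. By Fourier inversion, this limit is a nonzero multiple of $b(\xi)$, a contradiction.
\end{proof}

\begin{proposition}
$\SSp(\pi)\subset\AW(\pi)$.
\end{proposition}

\begin{proof}
Let $\xi\notin\AW(\pi)$, so that $\xi\neq0$, and put $\xi_j=\xi(X_j)$. For a smooth vector $v$,
$$\|\pi(\exp(X/t))v-e^{\xi(X)}v\|\le t^{-1}\|(d\pi(X)-t\xi(X))v\|.$$
Hence there is an $\epsilon>0$ such that, for all large $t$ and all smooth $v$,
\begin{equation}\label{eq:gap}
\epsilon t\|v\|\le\max_j\|(d\pi(X_j)-t\xi_j)v\|.
\end{equation}
We shall apply this inequality a number of times proportional to $t$, gaining a factor of $1/2$ each time.

Let $0<r<1$ be small. Choose $\chi\in C_c^\infty(\{|X|<r\})$ equal to $1$ for $|X|\le r/2$. For $|\eta-\xi|<r$ and $|Y|<r/4$, put
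$$\psi(X)=-\eta(X)-|X-Y|^2,\qquad I(a)=\pi(\chi ae^{t\psi}),$$
and regard $\psi$ as a polynomial on $\g_{\mathbb C}$. By (\ref{eq:D}),
\begin{equation}\label{eq:step}
(d\pi(X_j)-t\xi_j)I(a)=I(T_ja)-\pi\bigl((R_j\chi)ae^{t\psi}\bigr),
\end{equation}
where $T_ja=D_ja-t(R_j\psi+\xi_j)a$. On the support of $R_j\chi$ we have $|e^{t\psi}|\le e^{-tr^2/16}$.

Let $t\ge r^{-2}$ and $N=\lceil r^2t\rceil$. For $0\le k\le N$, let $B_k\subset\g_{\mathbb C}$ be the open ball about $0$ of radius $r(1+k/N)$, and set
$$M_k=\sup\{\|I(a)\| : a\text{ is holomorphic and }|a|\le1\text{ on }B_k\}.$$
For such an $a$ and $k\ge1$, Cauchy's inequality gives $|\partial_ja|\le N/r\le2rt$ on $B_{k-1}$. Moreover $R_j\psi+\xi_j=O(r)$ on $B_N$, because this function vanishes when $X=Y=0$ and $\eta=\xi$. Since $rt\geq 1$, we obtain $|T_ja|\le C_0rt$ on $B_{k-1}$, where $C_0$ does not depend on $r,t,k,\eta,Y$.

Now fix $r$ with $C_0r\le\epsilon/2$. Applying (\ref{eq:gap}) to the range of $I(a)$ and using (\ref{eq:step}), we find for large $t$ that
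$$M_k\le\tfrac12M_{k-1}+C_1e^{-tr^2/16},\qquad M_0\le\|\chi\|_{L^1},$$
with $C_1$ independent of $t,k,\eta,Y$. Therefore
$$\|\pi(\chi e^{t\psi})\|\le M_N\le2^{-r^2t}\|\chi\|_{L^1}+2C_1e^{-tr^2/16}.$$
By Definition \ref{def}, one neighborhood of $\xi$ misses $\SSp_e(\pi(g)u,v)$ for all $u$ and $v$. Thus $\xi\notin\SSp(\pi)$.
\end{proof}

\section{Wave Front Sets and Induction}
\label{sec:induced}

\begin{proof}[Proof of Theorem \ref{induced}]
Let $\pi=\Ind_H^G\tau$. The set $\AW(\pi)$ is closed by Theorem \ref{general}. It is $\Ad^*(G)$ invariant, as one sees on replacing $v_k$ by $\pi(g)v_k$. So, by Theorem \ref{general} for $G$ and $H$, it suffices to show that $q(\xi)\in\AW(\tau)$ implies $\xi\in\AW(\pi)$. Let $t_k$ and $w_k$ satisfy (\ref{eq:aw}) for $\tau$ and $q(\xi)$.

Realize $\pi$ by left translation on functions satisfying $F(gh)=\rho(h)\tau(h)^{-1}F(g)$, where $\rho$ is the positive character of $H$ that accounts for half densities. Write $\g=\fs\oplus\h$ and $s=\dim\fs$. Then $Y\mapsto\exp(Y)H$ is a chart on $G/H$ for small $Y\in\fs$. If $F$ is supported over this chart, then $\|F\|^2=\int\|F(\exp Y)\|^2J(Y)\,dY$ with $J$ smooth and positive. Fix $0\ne b\in C_c(\fs)$. For large $k$, writing $t=t_k$, define $F_k$ to be zero off the chart and
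$$F_k(\exp Y)=t^{s/4}e^{-t\xi(Y)}b(\sqrt t\,Y)w_k.$$
The norms $\|F_k\|$ have a positive limit.

For bounded $X\in\g$ and $Y=O(t^{-1/2})$ in $\fs$, Taylor's formula gives
$$\exp(-X/t)\exp Y=\exp(Y-A/t)\exp(-B/t),$$
where $A\in\fs$, $B\in\h$, and $A+B=X+O(t^{-1/2})$. Hence, uniformly,
\begin{align*}
&(\pi(\exp(X/t))F_k)(\exp Y)\\
&\qquad=t^{s/4}e^{-t\xi(Y)}\,b(\sqrt t\,Y-A/\sqrt t)\,e^{\xi(A)}\rho(\exp(-B/t))\,\tau(\exp(B/t))w_k\\
&\qquad=e^{\xi(X)}F_k(\exp Y)+o(t^{s/4}).
\end{align*}
Both $F_k$ and its translate are supported over a set $|Y|=O(t^{-1/2})$, of volume $O(t^{-s/2})$. Thus the vectors $F_k/\|F_k\|$ satisfy (\ref{eq:aw}).
\end{proof}

\section{Orbital Measures of Irreducible, Tempered Representations}
\label{sec:temp}

From now on, $G$ is a real, reductive algebraic group, $\theta$ is a Cartan involution, and $K=G^\theta$ has Lie algebra $\mathfrak k$. Let $j$ be the Jacobian of $\exp$, with $j(0)=1$. An element of $\g$ or $i\g^*$ is \emph{regular} if its centralizer has dimension $\operatorname{rank}\g$; it need not be semisimple. We use three classical facts about $\sigma\in\Gtemp$.

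\begin{enumerate}[(T1)]
\item (Rossmann \cite{R1}, \cite{R2}; see also \cite[Theorem 3.1]{Ha1} and \cite[Section 6]{NV}.) The set $\cO_\sigma$ is a finite union of regular orbits whose semisimple parts represent the infinitesimal character of $\sigma$. Let $\beta_\sigma$ be the sum of their canonical (Liouville) measures. If $U_0$ is small enough, depending only on $G$, then
$$\Tr\sigma(j^{1/2}f)=\int_{\cO_\sigma}\int_\g f(X)e^{\eta(X)}\,dX\,d\beta_\sigma(\eta),\qquad f\in C_c^\infty(U_0).$$
\item (Harish-Chandra; see \cite[Theorem 8.1]{Kn}.) Each $\mu\in\widehat K$ occurs in $\sigma$ at most $C\dim\mu$ times, where $C$ depends only on $G$.
\item (See \cite[Theorem 8.53]{Kn}.) There is a parabolic subgroup $MAN$ such that $\sigma$ occurs in the representation unitarily induced from a discrete series of $M$ and a unitary character of $A$.
\end{enumerate}
If Zariski disconnected groups are allowed, one applies these facts to the constituents of the restriction to the Zariski identity component. The orbits in $\beta_\sigma$ may then carry positive integer multiplicities, which affects nothing below.

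We bound the measure of a ball $B(\zeta,1)\subset i\g^*$ from above and from below, uniformly in $\sigma$.

\begin{lemma}\label{upper}
For each open set $0\in U\subset U_0$, there are $m\ge0$ and $\varphi_1,\dots,\varphi_p\in C_c^\infty(U)$ such that, for all $\sigma\in\Gtemp$ and $\zeta\in i\g^*$,
$$\beta_\sigma(B(\zeta,1))\le(1+|\zeta|)^m\sum_{k=1}^p\|\sigma(\varphi_ke^{-\zeta})\|.$$
In particular, $\beta_\sigma(B(\zeta,1))\le C(1+|\zeta|)^m$ with $C$ independent of $\sigma$ and $\zeta$.
\end{lemma}

\begin{proof}
Let $\Omega=1-\sum Y_k^2$, where $(Y_k)$ is an orthonormal basis of $\mathfrak k$ for a $K$ invariant inner product. By (T2) and Weyl's dimension formula, there is an $l$ for which the trace norm of $d\sigma(\Omega)^{-l}$ is bounded independently of $\sigma$. By (\ref{eq:D}), $\sigma(f)=d\sigma(\Omega)^{-l}\sigma(Df)$ for a fixed differential operator $D$. Hence $|\Tr\sigma(f)|\le C\|\sigma(Df)\|$.

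Choose $\varphi\in C_c^\infty(U)$ whose Fourier transform is nonnegative everywhere and at least $1$ on the unit ball. A multiple of the convolution square of a narrow, even, nonnegative bump function will do. By (T1),
$$\beta_\sigma(B(\zeta,1))\le\Tr\sigma(j^{1/2}\varphi e^{-\zeta})\le C\bigl\|\sigma\bigl(D(j^{1/2}\varphi e^{-\zeta})\bigr)\bigr\|.$$
By the Leibniz rule, $D(j^{1/2}\varphi e^{-\zeta})$ is $e^{-\zeta}$ times a polynomial in $\zeta$ with coefficients in $C_c^\infty(U)$. This gives the first assertion. The second follows from $\|\sigma(f)\|\le\|f\|_{L^1}$.
\end{proof}

\begin{lemma}\label{lower}
There are $c,d>0$ such that $\beta_\sigma(B(\zeta,1))\ge c(1+|\zeta|)^{-d}$ for all $\sigma\in\Gtemp$ and $\zeta\in\cO_\sigma$.
\end{lemma}

Some integrality is needed here. In $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, the product of two spheres of radii $t$ and $e^{-t}$ is a regular orbit of total measure $O(te^{-t})$.

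To state the integrality, identify $i\g^*$ with $\g$ by means of division by $i$ and a nondegenerate invariant form $\langle\cdot,\cdot\rangle$ extending the Killing form of $[\g,\g]$. By (T3), the infinitesimal character of $\sigma$ is $\lambda+\nu$, where $\lambda$ is a Harish-Chandra parameter for $M$ and $\nu\in i\mathfrak a^*$. Now $2\lambda$ is the differential of a character of the compact part of a Cartan subgroup. Extending it to an integral weight $\mu$ of the whole Cartan subgroup, we see that $4\lambda=\mu+\theta\mu$ is integral. So, for each root $\alpha$, the number $\langle\lambda,\alpha\rangle$ is rational with bounded denominator, while $\langle\nu,\alpha\rangle$ is imaginary. For $\zeta\in\cO_\sigma$, the eigenvalues of $\ad\zeta$ are $0$ and the numbers $-i\langle\lambda+\nu,\alpha\rangle$. Thus there is a $c_0>0$, depending only on $G$, such that
\begin{equation}\label{eq:int}
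\text{every eigenvalue of $\ad\zeta$ has imaginary part in }c_0\mathbb Z.
\end{equation}

We also recall two facts of Kostant about a complex reductive Lie algebra \cite[Section 5]{Kos}. A regular nilpotent element lies in exactly one Borel subalgebra. An element of the derived algebra of a Borel subalgebra is regular exactly when all of its simple root components are nonzero. Below, a real subalgebra is called Borel if its complexification is.

\begin{proof}[Proof of Lemma \ref{lower}]
We use only (\ref{eq:int}) and the regularity of $\zeta$. The central component of $\zeta$ merely translates its orbit. So we may assume that $\g$ is semisimple, that $G$ is its connected adjoint group, and that $|X|^2=-\langle X,\theta X\rangle$. Let $\beta$ be the canonical measure on $G\zeta$, and let $R=2+|\zeta|$. Write $\zeta=\zeta_e+\zeta_h+\zeta_n$ as a sum of commuting elliptic, hyperbolic, and nilpotent elements, and put $\zeta_s=\zeta_e+\zeta_h$.

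\smallskip
\emph{Step 1: moving $\zeta_e$ into $\mathfrak k$.} We have $e^{s\ad\zeta_e}=\sum_ye^{isy}\Pi_y$, where $\Pi_y$ is the spectral projection of $\ad\zeta$ for the eigenvalues with imaginary part $y$. By (\ref{eq:int}), $\Pi_y$ is an integral of the resolvent over a rectangle of size $O(R)$ at distance at least $c_0/2$ from the spectrum. Cramer's rule gives $\|\Pi_y\|=O(R^n)$. So the orbit of the base point of $G/K$ under $\exp(\mathbb R\zeta_e)$ has diameter $O(\log R)$. As in Cartan's fixed point theorem, the circumcenter of this orbit is a fixed point, and it lies within $O(\log R)$ of the base point. Hence some $g\in G$ with $\|g^{\pm1}\|\le R^{O(1)}$ carries $\zeta_e$ into $\mathfrak k$, and indeed into a fixed maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$.

Since $\beta$ is invariant, $\beta(B(\zeta,1))\geq\beta(B(g\zeta,\|g^{-1}\|^{-1}))$. It therefore suffices to prove
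\begin{equation}\label{eq:vol}
\beta(B(\zeta,r))\ge c(r/R)^n\qquad(0<r\le1)
\end{equation}
when $\zeta_e\in\mathfrak t$. Then $\fl=Z_\g(\zeta_e)$ is one of finitely many $\theta$ stable subalgebras.

\smallskip
\emph{Step 2: a cone in the orbit.} The element $\zeta_n$ is regular in $\fm=Z_\g(\zeta_s)$. The Borel subalgebra of $\fm_{\mathbb C}$ containing it is unique, hence is the complexification of some $\fb_0\subset\fm$. Let $\fn_+$ be the sum of the positive eigenspaces of $\ad\zeta_h$ on $\fl$. Then $\fb=\fb_0+\fn_+$ is a Borel subalgebra of $\fl$ containing $\zeta$. Its normalizer $P$ in $G$ has Lie algebra $\fb$, because $\fb$ contains a Cartan subalgebra of $\g$. As $\fb$ is canonically attached to $\zeta$, the group $P$ contains the stabilizer of $\zeta$. Put $\fn=[\fb,\fb]$.

Borel subalgebras of $\fl$ are minimal parabolic subalgebras, so they are conjugate under $Z_K(\zeta_e)$. We may thus take $(\fl,\fb)$ from a fixed finite list, and constants may depend on this pair. The elements of $\fn$ that are not regular in $\fl$ lie in finitely many fixed hyperplanes, which cut $\fn$ into open convex cones. Choose one of these, $\Gamma$, whose closure contains $\zeta_n$. (If $\fn=0$, take $\Gamma=\{0\}$.) We claim that
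$$\zeta+\Gamma\subset P\zeta.$$

Since $\zeta_n+\Gamma\subset\Gamma$, a point of $\zeta+\Gamma$ has the form $\zeta_s+u_0+u_+$, where $u_0\in[\fb_0,\fb_0]$, $u_+\in\fn_+$, and $u_0+u_+$ is regular in $\fl$. The simple roots of $\fb_0$ are simple for $\fb$, so $u_0$ is regular in $\fm$ and $\zeta_s+u_0$ is regular in $\g$. The operator $\ad(\zeta_s+u_0)$ is invertible on each eigenspace of $\ad\zeta_h$ in $\fn_+$. We can therefore conjugate $u_+$ away by $\exp\fn_+$, one eigenspace at a time. Thus the connected set $\{\zeta\}\cup(\zeta+\Gamma)$ consists of regular elements. The identity component of $P$ preserves $\zeta+\fn$. Its orbits through regular elements have dimension at least $\dim\fb-\operatorname{rank}\g=\dim\fn$, so they are open in $\zeta+\fn$. The claim follows, and $[\fb,x]=\fn$ for all $x\in\zeta+\Gamma$.

\smallskip
\emph{Step 3: the measure.} The space $\fw=\fl^\perp\oplus\theta\fn$ is a complement to $\fb$ in $\g$. Define
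$$\Phi\colon\fw\times\Gamma\to G\zeta,\qquad\Phi(Y,u)=e^{\ad Y}(\zeta+u).$$
The map $g\zeta\mapsto gP$ sends $\Phi(Y,u)$ to $\exp(Y)P$. So $\Phi$ is injective when $Y$ is confined to a fixed neighborhood of $0$.

Put $x=\zeta+u$. Up to sign, the symplectic form is $\omega_x([X,x],z)=\langle X,z\rangle$. Consider $\Phi^*\omega$ at $(0,u)$, a form on $\fl^\perp\oplus\theta\fn\oplus\fn$. The first summand is orthogonal to the other two. The third is isotropic, since $\fn=[\fb,x]$ and $\langle\fb,\fn\rangle=0$. The second and third are in duality under the Killing form. So the Liouville density at $(0,u)$ is a fixed positive multiple of
$$|\det(\ad x|_{\fl^\perp})|^{1/2}=|\det(\ad\zeta|_{\fl^\perp})|^{1/2}.$$
The eigenvalues of $\ad\zeta$ on $\fl^\perp$ are not real, so (\ref{eq:int}) bounds this from below.

At $(Y,u)$, the differential of $\Phi$ is $(Y',u')\mapsto e^{\ad Y}([A_YY',x]+u')$, where $A_Y=(1-e^{-\ad Y})/\ad Y$. Since $\omega$ is invariant and $[\fb,x]=\fn$, the density differs from that at $(0,u)$ by the determinant of $A_Y\colon\fw\to\g/\fb\cong\fw$. This is close to $1$ for small $Y$. Finally, for a small fixed $c_1>0$, the map $\Phi$ sends
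$$\{Y\in\fw:|Y|<c_1r/R\}\times\{u\in\Gamma:|u|<r/2\}$$
into $B(\zeta,r)$. This set has Lebesgue measure at least $c(r/R)^n$, which proves (\ref{eq:vol}).
\end{proof}

\section{Wave Front Sets of Tempered Representations Part I}
\label{sec:part1}

Let $\pi$ be as in Theorem \ref{regular}. The support of $\pi$ is the spectrum of the $C^*$-algebra $\pi(C^*(G))$, and therefore \cite[Sections 2.7, 8.6, 18.1]{Di}
\begin{equation}\label{eq:sup}
\|\pi(f)\|=\sup_{\sigma\in\supp\pi}\|\sigma(f)\|,\qquad f\in C_c^\infty(U_0).
\end{equation}

\begin{proposition}\label{part1}
$\AC(\Osupp\pi)\subset\WF(\pi)$.
\end{proposition}

\begin{proof}
Let $\xi\notin\WF(\pi)$, and take $U$ and $\cC$ from Lemma \ref{howe}. If $\sigma\in\supp\pi$ and $\zeta\in\cO_\sigma$, then Lemmas \ref{upper} and \ref{lower} and (\ref{eq:sup}) give
$$c(1+|\zeta|)^{-d}\le\beta_\sigma(B(\zeta,1))\le(1+|\zeta|)^m\sum_{k=1}^p\|\pi(\varphi_ke^{-\zeta})\|.$$
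The right side does not depend on $\sigma$ and decays rapidly in $\cC$. So $\cC\cap\Osupp\pi$ is bounded, and $\xi\notin\AC(\Osupp\pi)$.
\end{proof}

\section{Wave Front Sets of Tempered Representations Part II}
\label{sec:part2}

\begin{proposition}\label{part2}
$\WF(\pi)\subset\AC(\Osupp\pi)$.
\end{proposition}

\begin{proof}
Let $\xi\notin\AC(\Osupp\pi)$. There are an open cone $\cC\ni\xi$ and an $\epsilon>0$ such that
$$|\eta-\zeta|\ge\epsilon(|\eta|+|\zeta|)$$
for all $\eta\in\Osupp\pi$ and all sufficiently large $\zeta\in\cC$. Put $L_X(Z)=\log(\exp X\exp Z)$. Choose a ball $U$ about $0$ so small that $\|dL_X-I\|\le\epsilon/2$ for $X\in U$, throughout a fixed ball in $U_0$ containing the closure of $\log(\exp(-U)\exp U)$.

Let $\varphi\in C_c^\infty(U)$, $f=\varphi e^{-\zeta}$, and $\sigma\in\supp\pi$. Then
$$\|\sigma(f)\|^2\le\Tr\bigl(\sigma(f)^*\sigma(f)\bigr)\le\|\varphi\|_{L^1}\sup_{X\in\supp\varphi}\bigl|\Tr\bigl(\sigma(\exp(-X))\sigma(f)\bigr)\bigr|.$$
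Change variables by $L_X$ in the integral defining $\sigma(f)$. By (T1), the last trace equals
$$\int_{\cO_\sigma}\int_\g a_X(Z)e^{\eta(Z)-\zeta(L_X(Z))}\,dZ\,d\beta_\sigma(\eta),\qquad a_X=j^{-1/2}(\varphi\circ L_X)|\det dL_X|.$$
The amplitudes $a_X$ form a bounded subset of $C_c^\infty(U_0)$. The exponent is purely imaginary. After division by $|\eta|+|\zeta|$, it is bounded in $C^\infty$ and its gradient has length at least $\epsilon/2$. Integration by parts \cite[Theorem 7.7.1]{Hor} bounds the inner integral by $C_N(|\eta|+|\zeta|)^{-N}$ for every $N$.

By Lemma \ref{upper}, the measures $\beta_\sigma$ have polynomial growth, uniformly in $\sigma$. So $\|\sigma(\varphi e^{-\zeta})\|$ decays rapidly in $\cC$, uniformly for $\sigma\in\supp\pi$. By (\ref{eq:sup}) and Lemma \ref{howe}, $\xi\notin\WF(\pi)$.
\end{proof}

Propositions \ref{part1} and \ref{part2} give $\WF(\pi)=\AC(\Osupp\pi)$, and Theorem \ref{general} gives $\SSp(\pi)=\WF(\pi)$. This proves Theorem \ref{regular}.

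\begin{thebibliography}{99}
\bibitem{BW} J. Budde, T. Weich, \emph{Wave Front Sets of Nilpotent Lie Group Representations}, arXiv:2103.02968.
\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam (1977).
\bibitem{Du} M. Duflo, \emph{Fundamental-Series Representations of a Semisimple Lie Group}, Functional Anal. Appl. 4, 122--126 (1970).
\bibitem{Ha1} B. Harris, \emph{Tempered Representations and Nilpotent Orbits}, arXiv:1209.4123.
\bibitem{Ha2} B. Harris, \emph{Wave Front Sets of Reductive Lie Group Representations II}, Trans. Amer. Math. Soc. 370, 5931--5962 (2018).
\bibitem{HHO} B. Harris, H. He, G. \'Olafsson, \emph{Wave Front Sets of Reductive Lie Group Representations}, Duke Math. J. 165, 793--846 (2016). References are to arXiv:1308.1863v3.
\bibitem{HO} B. Harris, Y. Oshima, \emph{On the Asymptotic Support of Plancherel Measures for Homogeneous Spaces}, arXiv:2201.11293.
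\bibitem{HW} B. Harris, T. Weich, \emph{Wave Front Sets of Reductive Lie Group Representations III}, arXiv:1503.08431.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer-Verlag, Berlin (1983).
\bibitem{How} R. Howe, \emph{Wave Front Sets of Representations of Lie Groups}, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), 117--140, Tata Inst. Fund. Res., Bombay (1981).
\bibitem{KV} M. Kashiwara, M. Vergne, \emph{$K$-types and Singular Spectrum}, Lecture Notes in Math. 728, 177--200, Springer-Verlag, Berlin (1979).
\bibitem{Kn} A. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, Princeton (1986).
\bibitem{Kos} B. Kostant, \emph{The Principal Three-Dimensional Subgroup and the Betti Numbers of a Complex Simple Lie Group}, Amer. J. Math. 81, 973--1032 (1959).
\bibitem{NV} P. Nelson, A. Venkatesh, \emph{The Orbit Method and Analysis of Automorphic Forms}, Acta Math. 226, 1--209 (2021).
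\bibitem{R1} W. Rossmann, \emph{Kirillov's Character Formula for Reductive Lie Groups}, Invent. Math. 48, 207--220 (1978).
\bibitem{R2} W. Rossmann, \emph{Limit Characters of Reductive Lie Groups}, Invent. Math. 61, 53--66 (1980).
\bibitem{R5} W. Rossmann, \emph{Picard--Lefschetz Theory and Characters of a Semisimple Lie Group}, Invent. Math. 121, 579--611 (1995).
\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\end{thebibliography}

\end{document}
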